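# On the Well-Posedness of Dynamic Games without Strong Separation: Recall, Instantaneous Observation, and the Order of Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Well-posedness of stochastic extensive forms has been characterised by order-theoretic properties of the underlying forest (Alós-Ferrer–Kern–Ritzberger 2011, Rapsch 2025). This characterisation presupposes a strong separation axiom, which fails for unrestricted paths in continuous time. In this text, the axiom is dropped.

On arbitrary forests, the axiom is shown to follow from well-posedness in two cases: if there are finitely many agents who remember their own choices, and if every history has fewer than continuum many branches without a first node. Both bounds are sharp. For action path forms over any totally ordered time axis, a condition on pairs of paths is shown to be necessary and sufficient for well-posedness, provided that agents do not forget their observations or that each observation is determined by finitely many actions. Under the first proviso, existence and uniqueness of outcomes are equivalent. Finally, it is proved that for unrestricted information, well-posedness cannot be characterised by forbidden sets of outcomes of any bounded cardinality.

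## Introduction

### Well-posedness and strong separation

A game form is *well-posed* iff, given any history, each strategy profile is compatible with exactly one outcome. In continuous time, both existence and uniqueness can fail [11, 12]. Alós-Ferrer, Kern, and Ritzberger determined the trees on which extensive forms are well-posed [1, 2, 3]. Rapsch carried this over to probabilistic uncertainty: a stochastic extensive form is well-posed iff its forest is up-discrete and regular [10, Corollary 2.3.13]. If outcomes are paths of action, this essentially means that time is well-ordered [10, Theorem 2.3.14].

These results assume *strong separation*: any two outcomes are separated by a choice at a move they share. For paths of action, this demands a first instant of disagreement. If all paths are admitted, the axiom therefore holds only if time is well-ordered from the outset.

Forms that need not satisfy the axiom are called *pseudo-extensive*. For them, [10] provides a reduction to single scenarios and describes the forests on which all forms have outcomes, but it does not characterise well-posedness. Nor can the known characterisation simply be kept, since an agent who observes nothing defines a well-posed form on any time axis [3, Example 5.5]. This raises three questions.

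1. When does the order-theoretic characterisation hold without strong separation?
2. Where it does not, which information structures are well-posed?
3. Is there one criterion of a comparable kind for all pseudo-extensive forms?

### Recall and the order of moves

Theorem 2.2 answers the first question without any hypothesis on the form. A well-posed form falls outside the known characterisation iff it contains a certain pair of outcomes, which we call a regress. This happens iff some history has at least continuum many branches without a first node.

Finitely many agents with perfect recall cannot produce a regress. For them, strong separation thus becomes part of the conclusion (Corollary 2.4). Likewise, the theorem on well-ordered time holds without the assumption of first instants of disagreement, as soon as agents remember their own actions (Corollary 2.5).

### Instantaneous observation

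The second question concerns agents who do not see their own recent actions, for instance because of a lag. Delays are a standard sufficient condition for unique outcomes in differential games, see e.g. [6]. We give a necessary and sufficient one: any two paths must differ in some action whose agent cannot tell them apart at that instant. It applies on every time axis if information is given by arbitrary filtrations (Theorem 3.6), and also if each observation is determined by finitely many actions (Theorem 3.10).

For finitely many decisions, this condition is known. Unique solvability under all strategies goes back to Witsenhausen [14]. The pairwise condition appears for cube orientations in Szabó–Welzl [13] and for process functions in Dourdent et al. [7, Theorem 8]. The equivalence of existence and uniqueness in that setting is due to Baumeler et al. [4, 5]. Our contribution is the passage to infinite time axes that are not well-ordered. For well-foundedness criteria in infinite monotone Boolean models with a prescribed dependency graph, see [9].

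### The limits of criteria

One would like the pairwise condition, or some chain condition, to characterise well-posedness in general. This is false. For every infinite regular cardinal $\kappa$, Theorem 4.2 gives an ill-posed form that agrees with some well-posed form on each set of fewer than $\kappa$ outcomes. For $\kappa=\aleph_1$, it has one agent, two actions, one-bit observations, and time axis $\mathbb R_+$.

### Organisation of the text

Section 1 recalls the framework. Sections 2, 3, and 4 treat the three questions in turn. The proofs are collected in Appendix A.

### Notations

- We work in ZFC, and $\mathbb N$ contains zero.
- $\mathbb T$ is a totally ordered set with minimum $0$.
- $\mathbb T_0=\{0\}\cup\{1/n\mid n\ge1\}$, ordered as a subset of $\mathbb R$.
- Nodes are ordered by inclusion, so larger nodes are earlier.

## 1 Stochastic pseudo-extensive forms

### 1.1 Nodes, information sets, and choices

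A stochastic pseudo-extensive form $\mathbb F$ [10, Definition 2.1.1] is built on a forest with one tree for each exogenous scenario. Every history lies in one tree. Tracing the choices on the outcomes of that tree gives a classical pseudo-extensive form, whose strategy profiles are exactly the traces of those of $\mathbb F$ [10, Proposition 2.3.10 and the proof of Theorem 2.3.11]. We therefore define all notions for one tree, and say that $\mathbb F$ has a property iff it has it in every scenario.

Our arguments use the following consequences of the axioms.

**(P1)** Nodes are non-empty subsets of a set $W$ of *outcomes*, and $W$ is a node. Two nodes are nested or disjoint. The map $w\mapsto\{y\mid w\in y\}$ is a bijection from $W$ onto the maximal chains of nodes. Non-minimal nodes are called *moves*.

**(P2)** An *information set* $\mathfrak p$ is a set of moves, labelled with an agent. It carries a set $A(\mathfrak p)$ of pairwise disjoint subsets of $W$, its *choices*. If $x\in\mathfrak p$, then none of these choices contains $x$, and every node $y\subsetneq x$ is contained in one of them.

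**(P3)** If $x$ is a move and one choice is selected at each information set containing $x$, then the selected choices have a common element in $x$.

An outcome $w$ *visits* $\mathfrak p$ iff $w\in x$ for some $x\in\mathfrak p$. By (P2), this move $x$ is unique, and $w$ lies in exactly one choice $w(\mathfrak p)\in A(\mathfrak p)$. Moreover, $A(\mathfrak p)$ has at least two elements, and every node $y$ with $w\in y\subsetneq x$ is contained in $w(\mathfrak p)$.

### 1.2 Well-posedness and strong separation

A *strategy profile* $s$ selects a choice $s(\mathfrak p)\in A(\mathfrak p)$ at every information set. A *history* $h$ is a non-empty, non-maximal, upward closed chain of nodes. An outcome $w\in\bigcap h$ is *compatible with $s$ given $h$* iff $w(\mathfrak p)=s(\mathfrak p)$ whenever $w\in x\in\mathfrak p$ and $x\subseteq\bigcap h$.

The form satisfies *existence* (*uniqueness*) iff, for all $s$ and $h$, there is at least (at most) one compatible outcome. It is *well-posed* iff it satisfies both.

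Definition 2.3.7 of [10] has two further clauses. The first asks that every outcome be attainable. This is automatic, since no information set is visited twice. The second asks that the choices made along a compatible outcome have no other common element. We read it within $\bigcap h$, and then it follows from uniqueness.

Two outcomes $v,w$ *part* iff there is a move $x\in\mathfrak p$ containing both, with $v(\mathfrak p)\ne w(\mathfrak p)$. The form is a *stochastic extensive form* iff it is *strongly separated*, that is, iff any two distinct outcomes part. This is Axiom 3′ of [10], which is stated there for disjoint nodes. Indeed, distinct outcomes lie in disjoint nodes, and a move at which they part strictly contains any such nodes.

The forest is *up-discrete* iff it has no sequence $y_0\subsetneq y_1\subsetneq\cdots$ of nodes. It is *regular* iff the strict predecessors of any node other than a root have an infimum. The known characterisation reads as follows.

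**Theorem 1.1** ([1], [10, Corollary 2.3.13]). *A stochastic extensive form is well-posed iff its forest is up-discrete and regular.*

## 2 Well-posedness on arbitrary forests

### 2.1 Regresses and rootless branches

If two outcomes do not part, then the selection between them must be made at moves they do not share. The following notions describe how this can happen.

**Definition 2.1.**

1. A *regress* is a pair $(v,w)$ of outcomes that do not part and that admit moves $x_0\subsetneq x_1\subsetneq\cdots$ containing $w$, and information sets $\mathfrak p_n\ni x_n$, such that $v$ visits every $\mathfrak p_n$ and $v(\mathfrak p_n)\ne w(\mathfrak p_n)$.
2. Given a history $h$, consider the nodes $y\subseteq\bigcap h$ with $y\notin h$. Call two of them equivalent iff both are contained in one such node. The equivalence classes are the *branches* of $h$. A branch is *rootless* iff it has no largest element.

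**Theorem 2.2.** *For any well-posed stochastic pseudo-extensive form, the following statements are equivalent:*

*(a) It is a stochastic extensive form.*

*(b) Its forest is up-discrete.*

*(c) It has no regress.*

*(d) Every history has fewer than $2^{\aleph_0}$ rootless branches.*

The equivalence of (a) and (b) is close to the analysis of weakly up-discrete trees in [2, 3], and we claim no novelty for it. The point lies in (c) and (d), which can often be verified directly on forests that are not up-discrete.

### 2.2 The characterisation without strong separation

**Definition 2.3.** An agent *remembers own choices* iff the following holds. If outcomes $v,w$ both visit information sets $\mathfrak p,\mathfrak q$ of this agent, and $w$ visits $\mathfrak p$ strictly before $\mathfrak q$, then $v(\mathfrak p)=w(\mathfrak p)$.

Such an agent may forget earlier observations. The property is implied by *perfect endogenous recall* [10, Definition 2.1.4], which requires any two intersecting choices of the agent to be nested, scenario by scenario.

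**Corollary 2.4.** *Let $\mathbb F$ be a stochastic pseudo-extensive form satisfying one of the following conditions:*

1. *There are finitely many agents, and each remembers own choices. This is the case, in particular, if each has perfect endogenous recall.*
2. *Every history has fewer than $2^{\aleph_0}$ rootless branches.*

*Then $\mathbb F$ is well-posed iff it is strongly separated and its forest is up-discrete and regular.*

For the action path pseudo-extensive forms of [10, Definition 2.2.3], which have finitely many agents and a general set of admissible paths, we obtain the following.

**Corollary 2.5.** *Consider an action path pseudo-extensive form in which every instant carries a move. Suppose that any two pasts in the same information set of an agent agree in that agent's actions. Then the form is well-posed iff its time axis is well-ordered.*

### 2.3 Simple examples

**Example 2.6.** Let the outcomes be the decreasing paths $\mathbb R_+\to\{0,1\}^n$, as in a timing game. The forest is not up-discrete. Every history has finitely many branches, since a branch is determined by the value and the right limit at one instant. Hence no pseudo-extensive form on this forest is well-posed, whatever the agents and their information.

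**Example 2.7.** Let the outcomes be all paths $\mathbb T_0\to\{0,1\}$, with one information set per instant, as in [3, Example 5.5]. A profile is then just a path, so the form is well-posed. Its forest is not up-discrete, and it has exactly $2^{\aleph_0}$ outcomes. If each instant is assigned to its own agent, there are countably many agents, all with perfect endogenous recall. Thus both cardinality bounds in Corollary 2.4 are sharp.

## 3 Action path forms with imperfect recall

### 3.1 Full action path forms

Let $I$ be a finite, non-empty set of agents, and let each $i\in I$ have an action set $\mathbb A^i$ with at least two elements. Put $K=I\times\mathbb T$. A *path* $f$ assigns an action $f_k\in\mathbb A^i$ to each $k=(i,t)\in K$. Information is given by equivalence relations $\sim_k$ on paths, where $f\sim_{(i,t)}g$ must hold if $f$ and $g$ agree before $t$.

In a *full action path form*, all paths are outcomes in every scenario. The moves at time $t$ are the sets of paths with given values before $t$. The information sets are given by the classes of the relations $\sim_k$, and a choice fixes the action $f_k$. This is the case $W=\Omega\times\mathbb A^{\mathbb T}$ of [10, Section 2.2], with an arbitrary history structure. If every action is available at every move, then admitting all paths is necessary for existence, as constant strategies show.

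Such a form is strongly separated iff $\mathbb T$ is well-ordered. Hence Theorem 1.1 does not apply to it on any other time axis.

**Definition 3.1.** A *system* consists of non-empty sets $A_j$, $j\in J$, and equivalence relations $\sim_j$ on $\prod_jA_j$. A *profile* is a self-map $s$ of this product whose component $s_j$ is constant on the classes of $\sim_j$, for each $j$. The system is *discerning* iff all $a\ne b$ admit $j\in J$ with
$$a_j\ne b_j\quad\text{and}\quad a\sim_j b.$$

A full action path form is a system with $J=K$.

**Lemma 3.2.** *A full action path form satisfies existence (uniqueness) iff every profile has at least (at most) one fixed point. A system is discerning iff every profile has at most one fixed point.*

For finite $J$, the question is settled by the next lemma, which is essentially known [4, 5, 7, 13]. We include a proof because we need infinite sets $A_j$ and the particular shape of the profile in Part 2.

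**Lemma 3.3.** *Consider a system with finite $J$.*

1. *If it is discerning, then every profile has a fixed point.*
2. *If $a\ne b$ violate the condition of Definition 3.1, then there is a profile without fixed point such that each $s_j$ equals $b_j$ on finitely many classes and $a_j$ on all others.*

### 3.2 Information of finite type

A *past* $p$ is an assignment of actions on $I\times L$, where $L\subsetneq\mathbb T$ is a possibly empty initial segment. Let $W_p$ be the set of paths extending $p$, called its *continuations*. The *windows* of $p$ are the sets
$$K_u=I\times\{t\in\mathbb T\setminus L\mid t\le u\},\qquad u\in\mathbb T\setminus L.$$
Two subsets of $K$ have the same *germ* at $p$ iff they coincide on some window.

**Definition 3.4.** Information is *of finite type* iff, for every past $p$, the sets
$$E(f,g)=\{k\in K\mid f\sim_kg\},\qquad f,g\in W_p,$$
have only finitely many germs at $p$.

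No continuity or measurability is required, and observations may take arbitrarily many values.

**Example 3.5.** Information is of finite type in the following cases.

1. $\mathbb T$ is well-ordered. All continuations are then equivalent on the smallest window.
2. Agents are *non-forgetting*: $f\sim_{(i,u)}g$ implies $f\sim_{(i,t)}g$ for $t<u$. This is the case of information given by filtrations. For each agent, $E(f,g)$ is an initial segment of time, so there are at most $2^{|I|}$ germs.
3. $\mathbb T=\mathbb R_+$, and each agent observes some non-anticipative signal over the last $\delta>0$ units of time. On a short window, the forgotten signal values are the same for all continuations, so the preceding argument applies.

**Theorem 3.6.** *For a full action path form with information of finite type, over any time axis, the following statements are equivalent:*

*(a) It is well-posed.*

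*(b) It satisfies existence.*

*(c) It satisfies uniqueness.*

*(d) It is discerning.*

Thus, in this class, the two defects of continuous-time models described in [11, 12] always occur together. The proof attaches to each past a system with finite index set, whose actions are germs of paths.

For two agents, the criterion becomes explicit. Say that agent $i$ *instantly distinguishes* continuations $f,g$ of a past on $I\times L$ iff $f\not\sim_{(i,t)}g$ for all $t\notin L$.

**Corollary 3.7.** *A full action path form with two non-forgetting agents is well-posed iff, for every past, both of the following hold:*

1. *Neither agent instantly distinguishes continuations that differ only in that agent's actions.*
2. *At least one agent does not instantly distinguish any two continuations.*

So one agent must be subject to a lag, which may depend on the paths compared, while the other may react to the first at once. With three agents, nobody needs to be subject to a lag.

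**Example 3.8.** Let $\mathbb T=\mathbb R_+$, $I=\mathbb Z/3\mathbb Z$, and $\mathbb A^i=\{0,1\}$. Put $\lambda_i(f)=\limsup_{t\downarrow0}f_{(i,t)}$. At all times $t>0$, agent $i$ observes only the bit
$$\big(1-\lambda_{i+1}(f)\big)\,\lambda_{i+2}(f).$$
This form is well-posed, although every agent instantly distinguishes some paths. It is a continuous-time version of Witsenhausen's non-causal solvable system [14], also known as the Lugano process [7].

### 3.3 Finitely determined information

An agent who observes only the action at time $t/2$ does not have information of finite type. Such forms are covered by a second theorem.

**Definition 3.9.** Information is *finitely determined* iff, for all $k=(i,t)$ and all paths $f$, there is a finite set $D\subseteq I\times[0,t)$ such that $g\sim_kf$ for every path $g$ agreeing with $f$ on $D$.

The form is *sequential* iff, whenever actions are fixed on a proper subset $D\subsetneq K$, there is $k\notin D$ such that all paths with these actions are $\sim_k$-equivalent.

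Sequentiality is a transfinite version of Witsenhausen's causality. It says that all decisions can be executed in a well-order, which may depend on the play and need not agree with the order of $\mathbb T$. Example 3.8 is not sequential, as one sees by fixing the actions at time $0$.

**Theorem 3.10.** *For a full action path form with finitely determined information, over any time axis, the following statements are equivalent:*

*(a) It is well-posed.*

*(b) It is discerning.*

*(c) It is sequential.*

**Example 3.11.** Here, existence alone does not suffice. Let one agent with actions $\{0,1\}$ act on $\mathbb T_0$ and observe $f(1/(n+1))$ at time $1/n$. Given a profile, the paths obeying it at time $0$ and at all times $t\ge1/n$ form a decreasing sequence of non-empty compact sets. Hence it has a fixed point. But the profile that copies the observation has two, as in the copying chain of [8].

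## 4 Unrestricted information

Let $\kappa$ be an infinite cardinal. Suppose that $\mathbb T$ contains pairwise disjoint, strictly decreasing sequences $(t_{\alpha,n})_{n\in\mathbb N}$, $\alpha<\kappa$, each of which eventually lies below any given term of any other. Such sequences exist in the following cases:

- for $\kappa=\aleph_0$, on every time axis that is not well-ordered, by splitting one decreasing sequence;
- for $\kappa\le2^{\aleph_0}$, on $\mathbb R_+$, by taking $t_{\alpha,n}=2^{-n}r_\alpha$ with distinct $r_\alpha\in[1,2)$;
- for any $\kappa$, on the lexicographic product $(-\mathbb N)\times\kappa$ with a minimum added.

Consider one agent with actions $\{0,1\}$, and put $\lambda_\alpha(f)=\limsup_nf(t_{\alpha,n})$. The vector $\lambda(f)\in\{0,1\}^\kappa$ is determined by the actions before any $t_{\alpha,n}$.

Given a map $\phi\colon\{0,1\}^\kappa\to\{0,1\}^\kappa$, let $\mathbb F_\phi$ be the full action path form in which the agent observes the bit $\phi_\alpha(\lambda(f))$ at the times $t_{\alpha,n}$, and nothing at other times. The map $\phi$ also defines a *Boolean system* on $\{0,1\}^\kappa$, by letting $a\sim_\alpha b$ iff $\phi_\alpha(a)=\phi_\alpha(b)$.

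**Proposition 4.1.** *The form $\mathbb F_\phi$ satisfies existence (uniqueness) iff every profile of the Boolean system $\phi$ has at least (at most) one fixed point.*

Hence every pattern of mutual dependence can be realised at one accumulation point of time. We use this to answer the third question.

**Theorem 4.2.** *Let $\kappa$ be infinite and regular. Then there is $\phi$ with the following properties:*

1. *$\mathbb F_\phi$ is discerning, but does not satisfy existence.*
2. *For every set $V$ of fewer than $\kappa$ paths, there is $\psi$ such that $\mathbb F_\psi$ is well-posed and its relations $\sim_t$ coincide on $V$ with those of $\mathbb F_\phi$.*
3. *If $\kappa=\aleph_0$, then $\mathbb F_\phi$ has only countably many sets $E(f,g)$.*

Parts 1 and 3 show that "finitely many germs" cannot be weakened to "countably many germs" in Theorem 3.6, on any time axis that is not well-ordered.

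For Part 2, suppose that well-posedness were equivalent to the absence of certain configurations. Let each configuration consist of fewer than $\kappa$ outcomes, together with their position in the forest and the traces of all information sets and choices on them. Then $\mathbb F_\phi$ would contain a forbidden configuration, and so would some well-posed $\mathbb F_\psi$. Hence no such criterion exists. By comparison, up-discreteness forbids countable configurations, and being discerning forbids pairs.

## Conclusion

The order-theoretic characterisation of well-posedness does not need strong separation as a hypothesis if finitely many agents remember their own choices, or if histories have few rootless branches. Outside that range, well-posed forms exist on every time axis. Among full action path forms, they are exactly the discerning ones if information is of finite type or finitely determined.

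We do not obtain a criterion for all pseudo-extensive forms. Theorem 4.2 rules out criteria by forbidden configurations of bounded size. A criterion of another logical form is not excluded, but by Proposition 4.1 it would have to cover all infinite Boolean systems. Forms that combine imperfect recall with history-dependent action sets are addressed only by Section 2, and measurability of induced outcomes is not studied here.

## Appendix A: Proofs

### A.1 Section 2

Fix a scenario whose root $W$ is a move. If the form is well-posed, let $\mathrm{Out}(s)$ be the outcome compatible with $s$ given the history $\{W\}$. Say that $s$ *leads to* a node $y$ iff $y\subseteq s(\mathfrak p)$ for every information set $\mathfrak p$ containing a move $x\supsetneq y$.

**Lemma A.1.** *In a well-posed form, $s$ leads to $y$ iff $\mathrm{Out}(s)\in y$.*

*Proof.* If $\mathrm{Out}(s)\in y$, then $s$ leads to $y$ by (P2). Conversely, suppose that $s$ leads to $y$. If $y$ is terminal, let $u$ be its only element. Otherwise, let $u\in y$ be the outcome compatible with $s$ given the history of all nodes containing $y$. Then $u$ obeys $s$ at all its moves, whether they strictly contain $y$ or are contained in $y$. By uniqueness, $u=\mathrm{Out}(s)$. ∎

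**Proof of Theorem 2.2.**

(Ad (a) ⇒ (b)): This is part of Theorem 1.1.

(Ad (b) ⇒ (d)): The members of a branch that contain a given member form a chain. Its largest element is the largest element of the branch. Hence no branch is rootless.

(Ad (d) ⇒ (c)): Suppose that there is a regress, with $w$, $x_n$, and $\mathfrak p_n$ as in Definition 2.1. The $\mathfrak p_n$ are pairwise distinct, because $w$ visits no information set twice. Let $h$ be the set of nodes containing all $x_n$. It is a history and contains no $x_n$. We construct $2^{\aleph_0}$ rootless branches of $h$.

Let $s$ be a profile with $s(\mathfrak p)=w(\mathfrak p)$ for all $\mathfrak p$ visited by $w$. Choose $c_n\in A(\mathfrak p_n)\setminus\{w(\mathfrak p_n)\}$. For $N\subseteq\mathbb N$, let $s_N$ select $c_n$ at $\mathfrak p_n$ for $n\in N$, and agree with $s$ elsewhere. Put $v_N=\mathrm{Out}(s_N)$.

The only move of $\mathfrak p_n$ containing $w$ is $x_n$. Hence $s_N$ leads to a node $y\ni w$ iff no $x_n$ with $n\in N$ strictly contains $y$. By Lemma A.1, we have $v_N\in\bigcap h$ and
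$$v_N\in x_m\iff N\subseteq\{0,\dots,m\}.\tag{1}$$

Let $N$ be infinite, and let $y\notin h$ be a node containing $v_N$. Let $N_y$ be the set of $n\in N$ such that $\mathfrak p_n$ contains a move $x\supsetneq y$. We claim that $N_y$ is infinite.

The profile $s_N$ leads to $y$. The profile $s_{N_y}$ agrees with it at all information sets containing a move $x\supsetneq y$, so it also leads to $y$. Thus $v_{N_y}\in y$. If $N_y$ were finite, then $y$ would meet $x_m$ for all large $m$, by (1). As $y\notin h$, it does not contain $x_m$ for large $m$. Hence $y\subseteq x_m$ for some $m$. This gives $v_N\in x_m$, contradicting (1). The claim is proved.

The nodes outside $h$ that contain $v_N$ exist, since $h$ is not maximal, and they all lie in one branch of $h$. Suppose that this branch had a largest element $y$. Then every node strictly containing $y$ would lie in $h$. Nodes in $h$ contain $w$ and differ from all $x_n$, so they belong to no $\mathfrak p_n$. This would give $N_y=\emptyset$. Hence the branch is rootless.

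If infinite sets $N,M$ give the same branch, then some $y\notin h$ contains both $v_N$ and $v_M$. Both $s_N$ and $s_M$ lead to $y$, so they agree at $\mathfrak p_n$ for $n\in N_y$. Therefore $N_y\subseteq N\cap M$, and $N\cap M$ is infinite. There are $2^{\aleph_0}$ infinite subsets of $\mathbb N$ with pairwise finite intersections. They give $2^{\aleph_0}$ distinct rootless branches.

(Ad (c) ⇒ (a)): Suppose that $v\ne w$ do not part. Let $D$ be the chain of moves $x\ni w$ that belong to some information set $\mathfrak p$ visited by $v$, with $v(\mathfrak p)\ne w(\mathfrak p)$. No element of $D$ contains $v$. If $D$ were empty, one profile would be compatible with both $v$ and $w$. Hence $D\ne\emptyset$.

Suppose that $D$ has a largest element $x$. Let $s(\mathfrak p)=v(\mathfrak p)$ for all $\mathfrak p$ visited by $v$. Let $s(\mathfrak p)=w(\mathfrak p)$ for all $\mathfrak p$ containing a move that strictly contains $x$. These prescriptions are consistent, by maximality of $x$. Extend them to a profile. Then $\mathrm{Out}(s)=v$, and $s$ leads to $x$. By Lemma A.1, $v\in x$, a contradiction.

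Thus $D$ contains a strictly increasing sequence, and $(v,w)$ is a regress. ∎

**Proof of Corollary 2.4.**

(Ad perfect endogenous recall): Let $v,w,\mathfrak p,\mathfrak q$ be as in Definition 2.3, and let $w\in x\in\mathfrak q$. Put $c=w(\mathfrak p)$ and $d=v(\mathfrak q)$. We have $x\subseteq c$. The choice $d$ meets $x$ by (P3), and it does not contain $x$ by (P2). Hence $c$ and $d$ intersect, and $c\not\subseteq d$. Perfect endogenous recall gives $d\subseteq c$. So $v\in c$, that is, $v(\mathfrak p)=c$.

(Ad the equivalence): Sufficiency is Theorem 1.1. Conversely, let $\mathbb F$ be well-posed. Condition 2 is statement (d) of Theorem 2.2. Under Condition 1, two of the information sets of a regress would belong to the same agent. Both outcomes would visit both sets and disagree at the one that $w$ visits first, which is impossible. So statement (c) holds. In either case $\mathbb F$ is strongly separated, and Theorem 1.1 applies. ∎

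**Proof of Corollary 2.5.** If time is well-ordered, any two paths have a first instant of disagreement. This is the additional assumption AP.SEF3 under which [10, Theorem 2.3.14] gives well-posedness.

Conversely, let the form be well-posed. An information set consists of moves at one instant, and within a scenario its choices are determined by the agent's action at that instant [10, Proposition 2.2.9]. So the hypothesis implies that agents remember own choices. By Corollary 2.4, the forest is up-discrete.

Suppose that $t_0>t_1>\cdots$, and take an outcome with a move at time $t_0$. Its nodes at the times $t_n$ are moves. They are pairwise distinct, because a move has a unique time (Assumption AP.SDF1 of [10]). They therefore increase strictly, a contradiction. ∎

### A.2 Section 3

**Proof of Lemma 3.2.** Given the root history, the outcomes compatible with $s$ are its fixed points. For any history $h$, the set $\bigcap h$ consists of the paths with prescribed values on some initial segment $L$. Replace $s$ by these constant values on $I\times L$. The fixed points of the resulting profile are exactly the outcomes compatible with $s$ given $h$. This proves the first statement.

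Two distinct fixed points $a,b$ of a profile satisfy $a_j=b_j$ whenever $a\sim_jb$. Conversely, if $a\ne b$ have this property, let $s_j$ equal $b_j$ on the class of $b$ and $a_j$ elsewhere. This profile fixes both. ∎

**Proof of Lemma 3.3.**

(Ad 1): We use induction on $n=|J|$, the case $n=0$ being trivial. Let $J=\{1,\dots,n\}$, and let $s$ be a profile. Two points differing only in coordinate $n$ are $\sim_n$-equivalent, because the system is discerning. Hence $s_n$ is a function of $a'=(a_1,\dots,a_{n-1})$. Put $e(a')=(a',s_n(a'))$. For $j<n$, define $a'\sim'_jb'$ iff $e(a')\sim_je(b')$.

If $a'\ne b'$, there is $j$ with $e(a')_j\ne e(b')_j$ and $e(a')\sim_je(b')$. We have $j\ne n$, since $s_n$ is constant on the classes of $\sim_n$. So the reduced system is discerning. Its profile $(s_j\circ e)_{j<n}$ has a fixed point $a'$, and $e(a')$ is a fixed point of $s$.

(Ad 2): Let $Q=\prod_j\{a_j,b_j\}$. Consider the finitely many profiles for which each $s_j$ takes values in $\{a_j,b_j\}$ on the classes meeting $Q$, and equals $a_j$ on all other classes. Their fixed points lie in $Q$. If such a profile is drawn uniformly, each point of $Q$ is fixed with probability $1/|Q|$. So the mean number of fixed points is one. One of these profiles fixes both $a$ and $b$, as in the preceding proof. Hence another has no fixed point. ∎

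**Proof of Theorem 3.6.** By Lemma 3.2, (c) and (d) are equivalent. It remains to prove that (b) and (d) are equivalent.

(Construction of the germ system): Fix a past $p$ on $I\times L$. Choose representatives of the finitely many germs in Definition 3.4. Let $B_1,\dots,B_n$ be the atoms of the algebra they generate on $I\times(\mathbb T\setminus L)$. Say that a statement about $k$ holds *initially on $B_j$* iff, for some window $K_u$, it holds for all $k\in B_j\cap K_u$. Windows are nested, so finitely many such statements hold on a common window.

The only property of the partition that we use is the following.

(∗) For all $f,g\in W_p$ and all $j$, we have $f\sim_kg$ initially on $B_j$, or $f\not\sim_kg$ initially on $B_j$.

Define equivalence relations on $W_p$ by
$$f=_jg\iff f_k=g_k\text{ initially on }B_j,\qquad f\approx_jg\iff f\sim_kg\text{ initially on }B_j.$$
Let $G_j=W_p/{=_j}$, and write $[f]=([f]_j)_j$. Pasting paths along the sets $B_j$ shows that $f\mapsto[f]$ maps onto $\prod_jG_j$.

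If $[f]=[g]$, then $f$ and $g$ agree on $I\times L$ and on some window. Thus $f\sim_kg$ on that window, and $f\approx_jg$ for all $j$. So the relations $\approx_j$ descend to $\prod_jG_j$. This defines the *germ system* at $p$, whose index set is finite.

(Step 1: the form is discerning iff all germ systems are.) Suppose that $[f]\ne[g]$ violate the condition in the germ system at $p$. For each $j$, we then have $f=_jg$ or $f\not\approx_jg$. By (∗), there is a window $K_u$ on which every $k$ satisfies $f_k=g_k$ or $f\not\sim_kg$.

Let $g'$ equal $g$ on $K_u$ and $f$ elsewhere. Then $[g']=[g]$, so $g'\ne f$. If $f_k\ne g'_k$, then $k\in K_u$ and $f\not\sim_kg$. Also $g\sim_kg'$, since $g$ and $g'$ agree at all earlier times. Hence $f\not\sim_kg'$, and the form is not discerning.

Conversely, let $f\ne g$ violate the condition in the form. Let $L$ be the largest initial segment on which they agree, and let $p$ be their common past. They differ on every window, so $[f]\ne[g]$. If $[f]_j\ne[g]_j$, then every window contains some $k\in B_j$ with $f_k\ne g_k$, and hence with $f\not\sim_kg$. Thus $f\not\approx_jg$. So the germ system at $p$ is not discerning.

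(Step 2: (d) ⇒ (b).) Fix a profile $s$. Call an assignment $p$ on $I\times L$, with $L$ an initial segment, a *partial solution* iff $p_k=s_k(f)$ for all $k\in I\times L$ and all paths $f$ extending $p$. The union of a chain of partial solutions is a partial solution. By Zorn's lemma, there is a maximal one, $p$.

Suppose that its segment $L$ is not all of $\mathbb T$. Then $s$ maps $W_p$ into itself. If $f\approx_jg$, then $s(f)=_js(g)$. So $[f]\mapsto[s(f)]$ is a well-defined profile of the germ system at $p$. By Step 1 and Lemma 3.3, it has a fixed point.

Hence some $f\in W_p$ agrees with $s(f)$ on a window $K_u$. Since $s_k$ depends only on earlier actions, the restriction of $f$ to $I\times[0,u]$ is a partial solution. It strictly extends $p$, a contradiction. Therefore $L=\mathbb T$, and $p$ is a fixed point of $s$.

(Step 3: (b) ⇒ (d).) Suppose that the form is not discerning. By Step 1 and Lemma 3.3, there are a past $p$, paths $f,g\in W_p$, and finite sets $R_j\subseteq W_p$ such that the following profile of the germ system has no fixed point:
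$$\sigma_j([e])=\begin{cases}[g]_j,&\text{if }e\approx_jr\text{ for some }r\in R_j,\\ [f]_j,&\text{else.}\end{cases}$$
Define a profile $s$ of the form by $s_k=p_k$ on $I\times L$ and, for $k\in B_j$, by
$$s_k(e)=\begin{cases}g_k,&\text{if }e\sim_kr\text{ for some }r\in R_j,\\ f_k,&\text{else.}\end{cases}$$

Let $e\in W_p$. If $e\approx_jr$ for some $r\in R_j$, then $s(e)=_jg$. Otherwise, (∗) and the finiteness of $R_j$ give $s(e)=_jf$. Thus $[s(e)]=\sigma([e])$. A fixed point of $s$ would lie in $W_p$ and yield a fixed point of $\sigma$. So $s$ has none. ∎

**Proof of Corollary 3.7.** The partition $B_i=\{i\}\times(\mathbb T\setminus L)$ satisfies (∗), and $f\not\approx_ig$ iff $i$ instantly distinguishes $f$ and $g$. By Theorem 3.6 and Step 1 of its proof, it suffices to determine when a system with two indices is discerning.

The condition for pairs differing in one coordinate says that $\approx_i$ ignores coordinate $i$. This is Condition 1. Assume it, so that each relation depends only on the other coordinate. If one relation has a single class, then the condition also holds for pairs differing in both coordinates. If both have several classes, choose $a_2,b_2$ distinguished by agent 1, and $a_1,b_1$ distinguished by agent 2. Then $(a_1,a_2)$ and $(b_1,b_2)$ violate the condition. This gives Condition 2. ∎

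**Proof of the claim in Example 3.8.** The agents are non-forgetting, so it suffices to show that the form is discerning. Let $f\ne g$. If they differ at time $0$, or if $\lambda(f)=\lambda(g)$, the condition is clear.

Otherwise, we need $i$ with $\lambda_i(f)\ne\lambda_i(g)$ whose bit is the same on both paths, since that agent then acts differently at some $t>0$. There are three cases.

- If only $\lambda_i$ differs, take $i$.
- If exactly $\lambda_i$ and $\lambda_{i+1}$ differ, take $i$ when $\lambda_{i+2}=0$, and $i+1$ when $\lambda_{i+2}=1$.
- If all three differ, note that on each path at most one of the three bits equals one. So some agent sees zero on both. ∎

**Proof of Theorem 3.10.**

(Ad (a) ⇒ (b)): This follows from Lemma 3.2.

(Ad (c) ⇒ (a)): Fix a profile $s$. We choose distinct indices $k_\alpha$ and actions $a_\alpha$ by transfinite recursion, until $K$ is exhausted. Given the actions $a_\beta$ at $k_\beta$ for $\beta<\alpha$, take $k_\alpha$ as in Definition 3.9. Let $a_\alpha$ be the common value of $s_{k_\alpha}$ on the paths with these actions. The resulting path is a fixed point of $s$. By induction on $\alpha$, every fixed point equals it.

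(Ad (b) ⇒ (c)): Suppose that sequentiality fails for certain actions on $D\subsetneq K$, and keep these fixed. For each $k\notin D$, choose two paths with these actions that are not $\sim_k$-equivalent. Choose a finite set $D_k\subseteq K\setminus D$ which, together with the fixed actions, determines the classes of both.

Let $J\subseteq K\setminus D$ be a non-empty countable set with $D_k\subseteq J$ for all $k\in J$. Fix arbitrary actions at the remaining indices outside $J$, and from now on vary only the coordinates in $J$. Every relation $\sim_k$, $k\in J$, still has at least two classes and is still finitely determined. Order $J$ totally, in a way compatible with time.

*Claim.* For each $k\in J$, there are $m<k$ in $J$, an assignment $q$ on $\{j\mid j>m\}$, and actions $a\ne b$, such that $f\not\sim_kg$ whenever $f$ and $g$ extend $q$, $f_m=a$, and $g_m=b$.

To prove it, let $\iota(f)$ be the $\sim_k$-class of $f$, and enumerate $J$ as $m_0,m_1,\dots$. We construct increasing sequences of final segments $U_n\subseteq J$, assignments $q_n$ on $U_n$, and initial segments $V_n\subseteq J\setminus U_n$. We maintain the following invariant: on the paths extending $q_n$, the map $\iota$ is non-constant and does not depend on the coordinates in $V_n$.

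Start with empty segments. At step $n$, put $m=m_n$. If $m\in U_n\cup V_n$, change nothing. Otherwise, there are three cases.

- Some extension of $q_n$ to $\{j\mid j\ge m\}$ leaves $\iota$ non-constant. Take it as $q_{n+1}$, and keep $V_n$.
- There is no such extension, so that on the paths extending $q_n$, $\iota$ is a function of the coordinates $j\ge m$, and this function depends on coordinate $m$. Then $m<k$, since $\iota$ depends only on earlier times. The claim holds with this $m$, and we stop.
- There is no such extension, and that function does not depend on coordinate $m$. Put $V_{n+1}=\{j\mid j\le m\}$, and keep $q_n$.

Suppose that the construction never stops. Take a path $f$ extending all $q_n$, and a finite set determining its class. For large $n$, that set lies in $U_n\cup V_n$. Every path extending $q_n$ can then be changed on $V_n$ so as to agree with $f$ on that set. So $\iota$ is constant on these paths, contrary to the invariant. The claim is proved.

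Applying the claim repeatedly gives $k_0>k_1>\cdots$, where $k_n$ yields the data $(k_{n+1},q^n,a_n,b_n)$. Define paths $f,g$ as follows. Let $f_{k_{n+1}}=a_n$ and $g_{k_{n+1}}=b_n$. Strictly between $k_{n+1}$ and $k_n$, let both agree with $q^n$. Everywhere else, let them agree with each other.

The relation $\sim_{k_n}$ ignores the coordinates $j\ge k_n$. Hence $f\not\sim_{k_n}g$ for all $n$. As $f$ and $g$ differ exactly at $k_1,k_2,\dots$, the form is not discerning. ∎

### A.3 Section 4

**Proof of Proposition 4.1.** A profile $s$ of $\mathbb F_\phi$ is given by maps $s_{\alpha,n}\colon\{0,1\}\to\{0,1\}$ at the times $t_{\alpha,n}$, and by constants at all other times. Put $\sigma_\alpha(b)=\limsup_ns_{\alpha,n}(b)$. Then $a\mapsto(\sigma_\alpha(\phi_\alpha(a)))_\alpha$ is a profile of the Boolean system, and all its profiles arise in this way.

If $f$ is a fixed point of $s$, then $a=\lambda(f)$ satisfies $a_\alpha=\sigma_\alpha(\phi_\alpha(a))$ for all $\alpha$. Moreover, $f$ is recovered from $a$ by
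$$f(t_{\alpha,n})=s_{\alpha,n}(\phi_\alpha(a))$$
and the constants. Conversely, if $a$ satisfies these equations, the path defined by this formula has $\lambda(f)=a$ and is a fixed point of $s$. So the fixed points correspond bijectively, and Lemma 3.2 applies. ∎

**Proof of Theorem 4.2.** Call $a\in\{0,1\}^\kappa$ *bounded* iff it vanishes on $[\beta,\kappa)$ for some $\beta<\kappa$. Define
$$\phi_\alpha(a)=1\iff a\text{ is bounded and }a_\gamma=1\text{ for all }\gamma<\alpha.$$

(Ad 1): Let $a\ne b$. We find $\alpha$ with $a_\alpha\ne b_\alpha$ and $\phi_\alpha(a)=\phi_\alpha(b)$.

- If both are bounded, take the least index at which they differ.
- If both are unbounded, then $\phi(a)=\phi(b)=0$, and any index at which they differ will do.
- If $a$ vanishes on $[\beta,\kappa)$ and $b$ is unbounded, take $\alpha>\beta$ with $b_\alpha=1$. Then $a_\alpha=0$ and $\phi_\alpha(a)=0=\phi_\alpha(b)$.

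So the Boolean system is discerning. The map $\phi$ is itself a profile, and it has no fixed point. Indeed, if $a$ is unbounded, then $\phi(a)=0\ne a$. If $a$ is bounded and $\alpha$ is its first zero, then $\phi_\alpha(a)=1\ne a_\alpha$. Proposition 4.1 and Lemma 3.2 give the assertion.

(Ad 2): For each bounded $a\in\lambda(V)$, choose $\beta_a<\kappa$ such that $a$ vanishes on $[\beta_a,\kappa)$. By regularity, there is $\beta<\kappa$ greater than all $\beta_a$. For $\alpha\ge\beta$, let $\psi_\alpha=0$. For $\alpha<\beta$, let
$$\psi_\alpha(a)=1\iff a\text{ vanishes on }[\beta,\kappa)\text{ and }a_\gamma=1\text{ for all }\gamma<\alpha.$$

On unbounded vectors, both $\phi$ and $\psi$ vanish. On a bounded $a\in\lambda(V)$, they agree at $\alpha<\beta$ by definition. They also agree at $\alpha\ge\beta$, because $a_{\beta_a}=0$ gives $\phi_\alpha(a)=0$. Thus $\mathbb F_\phi$ and $\mathbb F_\psi$ have the same relations on $V$.

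Every profile of the Boolean system $\psi$ has exactly one fixed point. Its components at $\alpha\ge\beta$ are constant, and the coordinates $\alpha<\beta$ are then determined by transfinite recursion. By Proposition 4.1, $\mathbb F_\psi$ is well-posed.

(Ad 3): If $\kappa=\aleph_0$, then every $\phi(a)$ has finitely many non-zero entries. Hence each $E(f,g)$ is the complement of a union of finitely many of the sequences $(t_{\alpha,n})_n$. There are only countably many such sets. ∎
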